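\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Traveling dispersive shock waves without energy conservation:\\
the extended KdV model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-convex dispersion can turn an undular bore into a traveling dispersive
shock wave (TDSW), in which a constant level is joined to a resonant periodic
wavetrain. For the extended Korteweg--de Vries (eKdV) equation, this regime has
been described by a Whitham shock built from a Stokes expansion and an
approximate energy law. We prove that TDSWs exist as exact traveling waves of
the eKdV equation, for an explicit open set of parameters and without assuming
that energy is conserved. The set includes the coefficients for which Baqer,
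Horikis and Frantzeskakis tested their Whitham shock solution. The proof
replaces the missing Hamiltonian by a comparison principle, which orders the
successive crests and troughs and forces convergence to a single periodic wave.
For the shallow water coefficients we also prove that, at any amplitude, there
is no TDSW descending to a simple wavetrain whose mean lies at or above the
undisturbed level.
\end{abstract}

\section{Introduction}

Long waves on shallow water steepen because of nonlinearity and spread because
of dispersion. The Korteweg--de Vries (KdV) equation describes the leading
balance between these effects, and it resolves a step in the water level into an
expanding wavetrain, known as an undular bore or dispersive shock wave (DSW)
\cite{whitham,elreview}. At the next order one obtains the extended KdV (eKdV)
equation \cite{ms}, whose dispersion relation is not convex. A bore can then
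resonate with short waves. In the most strongly resonant regime it is replaced
by a steadily moving front, with a constant level behind and a periodic
wavetrain ahead. This is the traveling DSW (TDSW).

Sprenger and Hoefer \cite{sh17} identified this regime for the Kawahara
equation, and computed the front as a connection between an equilibrium and a
periodic orbit. It was subsequently interpreted as a shock of the modulation
equations, or Whitham shock \cite{hss,sh20}. Connections between two periodic
waves have been studied by numerical and normal form methods \cite{sbs,blrs}.
In all of these works the traveling wave equation is Hamiltonian. For other
reversible models, connections between an equilibrium and a periodic orbit have
been established with computer assistance \cite{bdl}.

The general eKdV equation does not conserve the usual energy. Baqer and Smyth
\cite{bs} used an energy law that holds to first order in the small parameter.
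Baqer, Horikis and Frantzeskakis \cite{bhf} combined it with a Stokes expansion
to obtain a Whitham shock for the eKdV TDSW, in close agreement with their
simulations. More recently, Baqer and Said applied variational approximations to
bores of the conservative \cite{bsa} and non-conservative \cite{bsb} equations.
These approaches presuppose the wave that they approximate, and we know of no
proof that a TDSW exists in the non-conservative case.

Here we give such a proof. It draws on topological shooting and on the use of
the squared slope as a function of the height. Both were developed for
conservative fourth order equations by Peletier and Troy \cite{pt}, and the
second underlies the twist systems of van den Berg and Vandervorst \cite{bv}.
Related ordering arguments in the $(u,u'')$ plane appear in \cite{map}. The new
ingredient is a comparison principle that remains valid when the energy varies
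along the wave, and that also controls its total variation.

The work is organized as follows. In Section~2 we introduce the model and state
the results. In Section~3 we develop the estimates for the traveling wave
equation. In Section~4 we prove the results and relate them to Whitham shocks.
Section~5 contains our conclusions and the questions that remain open.

\section{Traveling DSWs and non-conservative effects}

We consider the eKdV equation
\begin{equation}\label{ekdv}
u_t+6uu_x+u_{xxx}
+\epsilon\left(c_1u^2u_x+c_2u_xu_{xx}+c_3uu_{xxx}+c_4u_{xxxxx}\right)=0,
\end{equation}
with $\epsilon>0$ and $c_4>0$. For shallow water waves,
\begin{equation}\label{sw}
c_1=-3/2,\qquad c_2=23/4,\qquad c_3=5/2,\qquad c_4=19/40.
\end{equation}
Mass is always conserved. The balance law for $u^2/2$, however, has the source
term $\frac{\epsilon}{2}(c_2-2c_3)u_x^3$.

Put $f(u)=3u^2+\epsilon c_1u^3/3$. A traveling wave $u(\xi)$, $\xi=x-Ut$, with
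level $u_-$ behind it satisfies
\begin{equation}\label{tw}
\epsilon c_4u''''+(1+\epsilon c_3u)u''+\frac{\epsilon}{2}(c_2-c_3)u'^2
+f(u)-f(u_-)-U(u-u_-)=0.
\end{equation}
By a \emph{TDSW} we mean a solution of \eqref{tw} on the whole line with the
following properties.
\begin{itemize}
\item Long waves behind the front overtake it: $q:=f'(u_-)-U>0$.
\item The state $(u,u',u'',u''')$ tends exponentially to $(u_-,0,0,0)$ as
$\xi\to-\infty$.
\item The distance of the state from the orbit of a non-constant periodic
solution $u_r$ tends to zero as $\xi\to+\infty$.
\end{itemize}
We write $\bar u_r$ for the mean of $u_r$. The wavetrain is called \emph{simple}
if it is even after a translation, has exactly two critical points per period,
lies on one side of $u_-$, and satisfies $u_r'u_r'''\le0$. A sinusoid that does
not cross the level $u_-$ has all of these properties.

To normalize \eqref{tw}, we take $U$ to be the slope of the chord of $f$ between
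$u_-$ and a second equilibrium $u_--L$. Thus
\begin{equation}\label{speed}
U=\frac{f(u_-)-f(u_--L)}{L},\qquad
q=L\left(3+\epsilon c_1u_--\tfrac13\epsilon c_1L\right).
\end{equation}
Assume $q>0$, set $u=u_--Lv$, and measure $\xi$ in units of
$(\epsilon c_4/q)^{1/4}$. Calling the scaled variable $x$, we obtain
\begin{equation}\label{ode}
v''''+(P-av)v''-bv'^2+F(v)=0,\qquad F(v)=v(1-v)(1-gv),
\end{equation}
where
\begin{equation}\label{par}
P=\frac{1+\epsilon c_3u_-}{\sqrt{\epsilon c_4q}},\qquad
a=\frac{\epsilon c_3L}{\sqrt{\epsilon c_4q}},\qquad
b=\frac{\epsilon(c_2-c_3)L}{2\sqrt{\epsilon c_4q}},\qquad
g=\frac{\epsilon c_1L^2}{3q}.
\end{equation}
Equation \eqref{ode} is invariant under $x\mapsto-x$. The conservative case
$c_2=2c_3$ corresponds to $a=2b$, a relation that we do not impose.

\begin{theorem}\label{main}
Put $\kappa=|a|+|b|$, and suppose that
\begin{equation}\label{hyp}
\kappa\le\frac1{20},\qquad |g|\le\frac1{100},\qquad 4\kappa<P\le\frac65.
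\end{equation}
Then \eqref{ekdv} has a TDSW with level $u_-$ behind, velocity $U$ given by
\eqref{speed}, and a simple wavetrain ahead. Its scaled profile satisfies
$v(0)=0$ and $0<v<2$ for $x>0$. The successive maxima of $v$ in $x>0$ increase
strictly to the maximum of the limiting wavetrain, and the successive minima
increase strictly to its minimum.
\end{theorem}

\begin{corollary}\label{cor}
\emph{(i)} Let $\epsilon=0.15$, $c_1=c_2=c_3=0.3$ and $c_4=3$, as in the TDSW
comparisons of \cite{bhf}. Then a TDSW exists for all $0\le u_-\le1$ and
$0.57\le L\le1.65$.

\emph{(ii)} Every eKdV equation with $c_4>0$, $c_3\ne0$ and $c_1\ne3c_3$ has
TDSWs with simple wavetrains for a non-empty open set of pairs $(u_-,L)$.
\end{corollary}

Part (ii) applies to the coefficients \eqref{sw}, but the waves that it provides
lie well below the undisturbed surface. The next result shows that a negative
mean level is unavoidable. It has no smallness assumption.

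\begin{theorem}\label{none}
For the shallow water coefficients \eqref{sw} and any $\epsilon>0$, there is no
TDSW with a simple wavetrain and $0\le\bar u_r<u_-$.
\end{theorem}

\section{Mathematical tools to analyze the traveling waves}

We assume \eqref{hyp} throughout this Section. Primes on $v$ denote derivatives
in $x$, and the subscript $v$ denotes a derivative with respect to the height.

\subsection{Rises, falls and the energy balance}

Define
\[
p(v)=P-av,\quad p_*=P-2|a|,\quad \beta=b-a,\quad \delta=b-\frac a2,\quad
G(v)=\int_0^vF.
\]
For $0\le v\le2$, the hypotheses give
\begin{equation}\label{basic}
|\beta|,|\delta|\le\tfrac1{20},\qquad 4|\delta|<p_*\le p(v)\le1.3,\qquad
F''(v)<0.
\end{equation}
Also $F'(2/3)=-1/3$, $G(1)\le0.168$ and $0.816\le\int_1^2|F|\le0.85$. For
$0\le m\le1$, comparison of $F$ with $v(1-v)$ yields
\begin{gather}
\int_m^1F\,dv\ge0.165\,(1-m)^2(1+2m),\label{F1}\\
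\int_m^1F\sqrt{\frac{2}{v-m}}\,dv
\le1.01\,\frac{4\sqrt2}{15}(1-m)^{3/2}(1+4m)\le0.495.\label{F2}
\end{gather}
The middle expression in \eqref{F2} is largest at $m=1/4$.

Along a solution of \eqref{ode} we use the quantities
\begin{equation}\label{defs}
z=v'^2,\qquad y=v'''+pv',\qquad E=\tfrac12v''^2-v'y+\tfrac12pz.
\end{equation}
Differentiation gives
\begin{equation}\label{bal}
y'=\beta z-F(v),\qquad E'=\bigl(F(v)-\delta z\bigr)v'.
\end{equation}
Thus $H=G(v)-E$ obeys $H'=\delta v'^3$. It is the Hamiltonian when $\delta=0$.

A \emph{rise} is a maximal open interval of $x>0$ on which $v'>0$, and a
\emph{fall} is one on which $v'<0$. On either we regard $z$ as a function of
$v$. Then
\begin{equation}\label{zform}
z_v=2v'',\qquad z_{vv}=\frac{2y}{v'}-2p,\qquad
E=\mathcal E[z]:=\frac{z_v^2}{8}-\frac{zz_{vv}}2-\frac{pz}2,\qquad
E_v=F-\delta z.
\end{equation}

We need two facts about a solution that decays, with its derivatives, at
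$-\infty$.

(R1) \emph{It cannot blow up while $v$ remains bounded.} On $(-\infty,x]$,
Landau's inequality gives $\sup v'^2\le4\sup|v|\,\sup|v''|$. Hence
$|v''''(x)|\le C(1+\sup_{(-\infty,x]}|v''|)$, and Gronwall's inequality applies.

(R2) \emph{If $v$ and $v'$ are bounded on the line, so are all derivatives. If
$v$ also has a limit at $+\infty$, the derivatives tend to zero and the limit is
a zero of $F$.} Indeed, $v''+Pv-av^2/2$ has bounded averages over unit intervals
and has the bounded second derivative $y'$. This function and its first
derivative are therefore bounded. The rest follows from \eqref{ode} and
interpolation.

\subsection{The oscillatory tail}

Since $0<P<2$, the origin is a saddle-focus of \eqref{ode}. We first construct a
curve of finite extent in its unstable manifold.

\begin{lemma}\label{tail}
There is a continuous family of initial states at $x=0$, indexed by
$\theta\in(0,1]$, whose solutions decay exponentially at $-\infty$ and have
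$v(0)=0$ and $s:=v'(0)\in(0,3/4]$. As $\theta\to0$ the state tends to the origin
in the local unstable manifold, and $s=3/4$ at $\theta=1$. At $x=0$, every
member satisfies
\begin{equation}\label{data}
v''>0.81s,\qquad |E|\le0.08s^3\le\min(0.06s^2,\,0.034),\qquad y>0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The linear problem.} Put $\gamma=\sqrt{2-P}$, so that $4/5\le\gamma^2<2$,
and $\omega=\sqrt{1-\gamma^2/4}$. The function
$K(\tau)=\omega^{-1}e^{-\gamma\tau/2}\sin\omega\tau$ solves $K''+\gamma K'+K=0$.
Its integrals over $\tau>0$ are
\[
\int K=1,\quad \int K^2=\int K'^2=\frac1{2\gamma},\quad
\int K''^2=\frac{1+\gamma^2}{2\gamma},\quad \int K^3=\frac{2}{3+6\gamma^2}.
\]
Each lobe of $K$ is $-\varrho$ times the previous one, where
$\varrho=e^{-\pi\gamma/(2\omega)}\le e^{-\pi/2}$. The positive and negative
parts thus satisfy $\int K_-^j=\varrho^j\int K_+^j$. Writing $\|\cdot\|$ for the
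$L^2$ norm on a half-line, and using $K^2\le\|K\|\|K'\|$ and $K^2+K'^2\le1$, we
find
\begin{gather*}
\|K\|=\|K'\|\le\tfrac34,\quad \|K''\|\le1.03,\quad |K|\le\tfrac34,\quad
|K'|\le1,\quad K_-\le0.16,\\
\int K_-\le0.263,\qquad \int K_-^2\le0.024,\qquad \int K_+^3\le0.26.
\end{gather*}

\emph{An a priori bound.} Write \eqref{ode} as
\begin{equation}\label{N}
v''''+Pv''+v=N:=\mu v^2+avv''+bv'^2,\qquad \mu=1+g(1-v).
\end{equation}
Let $v$ decay at $-\infty$, with $v(0)=0$ and $v'(0)=s\in(0,3/4]$. Decompose it
as $v=-sK+\eta$, where $K$ is evaluated at $\tau=-x$. Then
$\eta(0)=\eta'(0)=0$. Put $r=\eta''-\gamma\eta'+\eta$ and $\varphi=\|r\|$.
Integration by parts over $x<0$ gives
\begin{equation}\label{phi}
\varphi^2=\int(\eta''^2-P\eta'^2+\eta^2)=\int N\eta.
\end{equation}
In the variable $\tau$ we have $\eta=K*r$, so $|\eta|,|\eta'|\le3\varphi/4$.
Moreover, $k^4-Pk^2+1$ is at least $\frac{16}{25}\max(1,k^4)$ and at least
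$\gamma^2k^2$. Extending $\eta$ by zero and using Plancherel's theorem, we
obtain $\|\eta\|,\|\eta''\|\le5\varphi/4$ and $\|\eta'\|\le\varphi/\gamma$.

Suppose that $\varphi\le s/3$. Then
\begin{equation}\label{norms}
|\eta|\le\frac s4,\quad |v|\le s,\quad |v'|\le\frac{5s}4,\quad
\|v'\|\le1.123s,\quad \|v\|\|v''\|\le1.69s^2.
\end{equation}
In particular, $0<\mu\le1.02$. Since $\|v'\|^2\le\|v\|\|v''\|$, we also have
$\int|avv''+bv'^2|\le0.085s^2$. The main term is controlled by the pointwise
inequality
\[
v^2\eta\le\tfrac4{27}s^3K_+^3+(sK_-+\eta_+)^2\eta_+.
\]
This is clear if $\eta\le0$ or $v>0$. In the remaining case $0<\eta\le sK_+$,
and we maximize $\eta(sK_+-\eta)^2$. Equation \eqref{phi} now gives
\[
\varphi^2\le\left[1.02\left(\frac{4(0.26)}{27}+\frac{0.024}{4}
+\frac{0.263}{8}+\frac{25}{576}\right)+\frac{0.085}4\right]s^3
\le0.145s^3<\frac{s^2}9.
\]
Thus $\varphi\le s/3$ implies $\varphi<s/3$.

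The bound $\varphi\le s/3$ also implies \eqref{data}. Multiplying \eqref{N} by
$K$ and integrating gives $v''(0)=\gamma s+\int NK$. Where $K<0$ we have
$|v|\le0.41s$. Therefore
\[
v''(0)\ge\gamma s-\left[1.02(0.41)^2(0.263)+\tfrac34(0.085)\right]s^2
\ge\gamma s-0.11s^2>0.81s.
\]
At $x=0$ we have $E=-\delta\int_{-\infty}^0v'^3$, so $|E|\le0.08s^3$ by
\eqref{norms}. Finally, $sy=v''^2/2+Ps^2/2-E>0$ there.

\emph{Continuation.} Let $W$ be the two-dimensional unstable manifold, with its
intrinsic topology, and write $X=(v,v',v'',v''')$. The function $\varphi$ is
continuous on $W\cap\{v=0\}$. We claim that
\[
\mathcal K=\{X\in W:\ v=0,\ 0\le s\le3/4,\ \varphi\le s/3\}
\]
is compact. Its only point with $s=0$ is the origin.

The corresponding solutions are bounded in $H^4(-\infty,0)$, by the estimates
above and \eqref{ode}. They satisfy $|v|\le3/4$ and $v\le0.31$ for $x<0$.
Multiply \eqref{ode} by $v$ and integrate up to a point $x\le0$. Integrating the
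terms $vv''''$ and $bvv'^2$ by parts gives
\[
\int_{-\infty}^x\left(v''^2-1.24|vv''|+0.68v^2\right)\le C|X(x)|^2.
\]
The integrand is positive definite. Interpolation and \eqref{ode} then give
$\int_{-\infty}^x|X|^2\le C|X(x)|^2$, with $C$ uniform on $\mathcal K$. This
differential inequality implies uniform exponential decay. A fixed backward
time therefore takes $\mathcal K$ into a compact piece of the local unstable
manifold, along uniformly bounded orbits. As $\mathcal K$ is closed, the claim
follows.

The set $\Sigma=W\cap\{v=0,\ v'>0\}$ is a one-dimensional manifold, because the
flow crosses $v=0$ transversally there. Near the origin $W$ is a graph over
$(v,v')$, so $\Sigma$ is a single arc there, on which $\varphi=O(s^2)$. Follow
the component $\Sigma_0$ containing this arc. By the a priori bound,
$\varphi<s/3$ persists as long as $s\le3/4$. If $s$ never reached $3/4$, then
$\Sigma_0\cup\{0\}$ would be a closed subset of $\mathcal K$. It would thus be a
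compact one-dimensional manifold with exactly one boundary point, which is
impossible. We take the part of $\Sigma_0$ up to the first point with $s=3/4$.
\end{proof}

From now on, all solutions belong to the family of Lemma~\ref{tail}.

\subsection{A comparison principle}

When $\delta\ne0$, a rise and the adjacent fall have different energies at the
same height. The next lemma shows that concavity of the slower profile absorbs
this difference.

\begin{lemma}\label{comp}
Let $z_1$ and $z_2>0$ be smooth on an open subinterval of $[0,2]$ and continuous
at one of its ends. Let $\sigma$ be the distance from that end, and put
$\zeta=z_1-z_2$. Suppose that $\zeta\ge0$ at $\sigma=0$, that $\zeta_\sigma>0$
for small $\sigma>0$, and that
\begin{equation}\label{ch}
z_{2,vv}+p<-4|\delta|,\qquad
\mathcal E[z_1]-\mathcal E[z_2]\le|\delta|\int_0^\sigma|\zeta|.
\end{equation}
Then $\zeta_\sigma>0$ on the whole interval.
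\end{lemma}

\begin{proof}
At a first zero of $\zeta_\sigma$ we would have $\zeta>0$,
$\zeta_{\sigma\sigma}\le0$ and $\int_0^\sigma|\zeta|\le2\zeta$. At that point,
\[
\mathcal E[z_1]-\mathcal E[z_2]
=-\tfrac12z_1\zeta_{\sigma\sigma}-\tfrac12\zeta\,(z_{2,vv}+p)>2|\delta|\zeta,
\]
which contradicts \eqref{ch}.
\end{proof}

The main application is to a rise $z_1$ and a fall $z_2$ that meet at an
extremum where $y>0$. Since $v'''=y>0$ there, $z_v=2v''$ shows that
$\zeta_\sigma>0$ near the extremum, whether it is a maximum or a minimum. The
second condition in \eqref{ch} follows from $E_v=F-\delta z$. The first holds as
long as $y\ge0$ on the fall, because then $z_{2,vv}+p\le-p<-4|\delta|$.
Consequently, \emph{the rise is faster than the fall, and $z_1-z_2$ increases
with the distance from their common extremum.}

\subsection{Estimates on rises and falls}

\begin{lemma}\label{rise}
Let a rise start at a level $m\ge0$, either at $x=0$ or at a critical point with
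$y>0$. Suppose that the supremum $M$ of $v$ on it is at most $2$. Then the rise
ends at a finite value of $x$, where $E\le3.32$. On the rise,
\begin{equation}\label{zb}
z\le1+2.11(v-m)(M-v)\le3.11,\qquad z_v\ge-7.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the rise is finite. By (R1) it ends at a critical point. Let
$Z=\max z$. If $y<0$ at a level $v$, let $v_0<v$ be the last level at which
$y=0$. By \eqref{zform}, $z$ is concave on $[v_0,v]$, so that
$z(h)\ge z(v)(h-v_0)/2$ there. From \eqref{bal} and \eqref{F2},
\begin{equation}\label{yb}
-y\sqrt z=\sqrt{z(v)}\int_{v_0}^v\frac{F(h)-\beta z(h)}{\sqrt{z(h)}}\,dh
\le C_0:=0.495+0.1Z.
\end{equation}
Hence $-z_{vv}\le2(1.3+C_0)$ wherever $z>1$. Since $z\le1$ at both ends, it
follows that $z\le1+(1.3+C_0)(v-m)(M-v)$. Thus $Z\le2.795+0.1Z$. This gives
$Z\le3.11$, $C_0\le0.81$ and the first bound in \eqref{zb}.

If the rise is infinite, the same argument applies on intervals $[m,M']$ with
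$M'\to M$ and $z(M')\le1$. Then (R2) shows that $M=1$ and that $z$, $z_v$ and
$E$ tend to zero at the top.

In either case, $z_v\ge0$ at the start. At any zero of $z_v$, \eqref{yb} gives
$E=pz/2-y\sqrt z\le2.84$. Further along the rise, $E$ can increase by at most
$G(1)+2|\delta|Z\le0.48$. Hence $E\le3.32$ wherever $z_v\le0$, and in particular
at the end. A negative minimum of $z_v$ occurs either at the end or where
$z_{vv}=0$. At such a point $z_v^2=8E+4pz<49$, which proves the second bound.

It remains to exclude an infinite rise. At its start we would have
$E=\int_m^1(\delta z-F)\,dv$. If $m\ge1/4$, then $z\le7(1-v)$ and \eqref{F1}
give $E\le(0.175-0.247)(1-m)^2<0$. If $m<1/4$, then $z\le1.53$ and \eqref{F1}
give $E\le0.077-0.139<-0.06$. Both are impossible, since $E\ge0$ at a critical
point, while a rise starting at $x=0$ has $m=0$ and $E\ge-0.034$.
\end{proof}

\begin{lemma}\label{fall}
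Let the rise in Lemma~\ref{rise} end at a maximum where $y>0$, and consider the
following fall.

\emph{(a)} On any closed initial segment on which $y\ge0$, we have $v>m$,
$z\le3.11$ and $|z_v|\le6$.

\emph{(b)} Suppose that $y\ge0$ on the whole fall. Then it has length at most
$\pi/\sqrt{p_*}$ and ends at a nondegenerate minimum $m'>m$. In its interior
$y>0$, and
\begin{equation}\label{lower}
z\ge p_*(v-m')(M-v).
\end{equation}

\emph{(c)} If, in addition, $y>0$ at this minimum, then the next rise passes the
level $M$.
\end{lemma}

\begin{proof}
(a) Compare the fall with the preceding rise by Lemma~\ref{comp}. If the segment
reached the level $m$, then $\zeta>0$ there, so the rise would have started with
positive slope. It would thus be the first rise, with $m=0$ and
$0\le\zeta\le s^2$. At the point where the fall reaches $v=0$, the inequality
$\zeta_\sigma\ge0$ gives $v''\ge v''(0)>0.81s$. Since $v'y\le0$, this implies
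$E\ge0.32s^2$. On the other hand, the energy balance gives at the same point
\[
E=E|_{x=0}-\delta\int_0^M\zeta\,dv\le0.06s^2+0.1s^2,
\]
a contradiction. So $v>m$, and $z\le3.11$ by comparison. Finally,
$z_v^2/8\le E\le3.32+0.85+0.311<4.5$, which gives $|z_v|\le6$.

(b) Let $m'$ be the infimum of $v$ on the fall. The inequality $z_{vv}\le-2p_*$
implies \eqref{lower}. This bounds the length $\int z^{-1/2}dv$ and shows that
both ends are nondegenerate. Part (a) then gives $m'>m$.

At an interior zero of $y$ we would have $y'=0$ and $y''\ge0$, that is,
$F=\beta z$ and $F'\ge\beta z_v$. The second relation gives $F'(v)\ge-0.3$, so
$v<2/3$ and $F(v)\ge0.33v$. The first gives $F(v)\le0.3(v-m')\le0.3v$. These are
incompatible.

(c) Apply Lemma~\ref{comp} at the minimum, together with (R1).
\end{proof}

\subsection{Overshooting solutions}

Solutions that pass the level $v=2$ will form one side of the shooting argument.
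We first show that a solution which touches this level must go on to pass it.

\begin{lemma}\label{touch}
Suppose that $M=2$ in Lemma~\ref{rise}. Then the solution continues to a point
where $v>2$, and $\max(v',y)>0$ from the start of the rise up to that point.
\end{lemma}

\begin{proof}
Let $0\le v_0<2$. If $z$ is concave on $[v_0,2]$, positive in the interior and
has maximum $Z\le3.11$, then
\begin{equation}\label{push}
\int_{v_0}^2\frac{\beta z-F}{\sqrt z}\,dv>0.
\end{equation}
Indeed, if $v_0<1$, concavity gives $z\ge Z(v-v_0)/2$ on $[v_0,1]$. By
\eqref{F2}, the integral is at least $Z^{-1/2}(0.816-0.495-0.311)>0$. If
$v_0\ge1$, it is at least $Z^{-1/2}(2-v_0)(0.816-0.156)>0$, since $-F$ increases
on $[1,2]$.

At the end of the rise, $y'=-F(2)>0$. If $y\le0$ there, then $y<0$ on a maximal
preceding interval, which begins at a zero of $y$ on the rise. On that interval
$z$ is concave, and \eqref{push} gives $y>0$ at the end, a contradiction. So
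$y>0$ at the end.

If $v''=0$ there, the solution passes the level $2$ at once. Otherwise a fall
follows. Up to a first zero of $y$ on the closed fall, $z$ would be concave and
Lemma~\ref{fall}(a) would apply, so that \eqref{push} would again be
contradicted. Thus $y>0$ on the closed fall, and Lemma~\ref{fall}(b,c) finishes
the proof.
\end{proof}

\begin{lemma}\label{escape}
For $\theta=1$, the first rise passes the level $2$.
\end{lemma}

\begin{proof}
At $v=0$ we have $z=9/16$ and $z_v>1.21$. We compare $z$ with
\[
z_2=0.56+1.21v-0.87v^2,\qquad 0\le v\le7/4.
\]
On this interval $0<z_2<1$ and $z_{2,vv}+p\le-0.44$. The identity
$z_{2,v}^2=3.4129-3.48z_2$ gives
\[
\mathcal E[z_2]\ge0.4266-0.165z_2-\tfrac12|a|v\ge0.26-\tfrac12|a|v.
\]
Meanwhile, with $\zeta=z-z_2$,
\[
\mathcal E[z]\le0.034+G(v)+|\delta|v+|\delta|\int_0^v|\zeta|.
\]
Now $|a|/2+|\delta|\le1/20$. Also $G(v)+v/20\le0.22$, because $G(1)\le0.168$ and
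$F\le-0.98(v-1)$ on $[1,2]$. Hence \eqref{ch} holds, and the rise passes the
level $7/4$.

If it did not pass the level $2$, it would end at some $M\in[7/4,2]$ by
Lemma~\ref{rise}. There \eqref{zb} would give
\[
0\le E\le G(M)+0.034+\tfrac1{20}\left(M+0.352M^3\right).
\]
The right side decreases on $[7/4,2]$, and at $M=7/4$ it is at most
$-0.249+0.034+0.182<0$. This is a contradiction.
\end{proof}

\section{Analytical results and discussion}

\subsection{Existence of the TDSW}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Shooting.} Let $\mathcal A$ be the set of $\theta\in(0,1]$ for which there
is an $x_1>0$ such that
\[
v<2\ \text{ on }[0,x_1],\qquad v'(x_1)<0,\qquad y(x_1)<0.
\]
This set is relatively open, and $1\notin\mathcal A$ by Lemma~\ref{escape}. As
$\theta\to0$, the function $v/s$ converges with its derivatives, on bounded
intervals, to $\omega^{-1}e^{\gamma x/2}\sin\omega x$. At $x=\pi/\omega$ this
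linear solution has $v'''+Pv'=v'<0$. Hence $\mathcal A$ contains all small
$\theta$. We take the solution with $\theta^*=\sup\mathcal A$. The point
$\theta^*$ lies in the closure of $\mathcal A$, but not in $\mathcal A$.

Let $[0,x_*)$ be the maximal interval on which this solution exists and $v<2$.
On it, $y\ge0$ wherever $v'<0$. We claim that $y>0$ at each critical point
$x_0\in(0,x_*)$. If $y(x_0)<0$, there are points arbitrarily near $x_0$ with
$v'<0$ and $y<0$, which is excluded. If $y(x_0)=0$, then $v'(x_0)=v'''(x_0)=0$,
and the solution is even about $x_0$ by reversibility. In that case $v<2$ on
$[0,2x_0]$, $v'(2x_0)=-s<0$ and $y(2x_0)=-y(0)<0$. This would put $\theta^*$ in
$\mathcal A$, and the claim follows.

The critical points are isolated, since $v$ is analytic and non-constant. Each
is a nondegenerate extremum or a \emph{pause}, at which $v''=0<v'''$ and one
rise is followed directly by another. Lemmas~\ref{rise} and \ref{fall} now apply
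inductively, and show that $v>0$ on $(0,x_*)$. By (R1), either $x_*=\infty$ or
$v(x_*)=2$.

In the latter case there is an $x_2$ with $v(x_2)>2$ and $\max(v',y)>0$ on
$[0,x_2]$. This is immediate if $v'(x_*)>0$, and follows from Lemma~\ref{touch}
otherwise. On the earlier falls we use Lemma~\ref{fall}(b). These strict
inequalities persist for $\theta$ near $\theta^*$, so no such $\theta$ belongs
to $\mathcal A$. This is a contradiction. Therefore $x_*=\infty$, and $0<v<2$
for all $x>0$.

\emph{Monotone envelopes.} Every rise and fall is finite, so there are
infinitely many rises. Let the $k$th rise end at the level $M_k$, and let the
next start at $m_k$. At a pause, $m_k=M_k$. By Lemma~\ref{fall}, both sequences
increase strictly. Denote their limits by $m$ and $M$, so that $0<m\le M\le2$.
Since $z\le3.11$, all derivatives of $v$ are bounded, by (R2).

On $[m_k,M_{k+1}]$, let $\zeta_k$ be the value of $z$ on rise $k+1$ minus its
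value on the preceding fall. The latter is taken to be zero above $M_k$. Let
$\Lambda_k\le7$ be the maximum of $-z_v$ on rise $k+1$. By Lemma~\ref{comp},
$\zeta_k$ increases up to the level $M_k$. Above that level it equals $z$, which
vanishes at $M_{k+1}$. Hence
\begin{equation}\label{zk}
0\le\zeta_k\le\Lambda_k(M_{k+1}-M_k).
\end{equation}
Let $H_k$ be the value of $H$ at the end of rise $k$. Since $H'=\delta v'^3$,
\begin{equation}\label{Hk}
|H_{k+1}-H_k|=|\delta|\int\zeta_k\,dv
\le|\delta|\Lambda_k(M-m_k)(M_{k+1}-M_k).
\end{equation}
The right side is summable, so $H_k$ has a limit $H_\infty$.

\emph{The oscillations do not decay.} Suppose that $m=M$. Then $v$ has a limit.
By (R2), $M=1$, $\Lambda_k\to0$ and $H_\infty=G(1)$. Summing \eqref{Hk} gives
$G(1)-H_k=o\bigl((1-m_k)^2\bigr)$. At the end of rise $k$, however,
\eqref{lower} gives $E\ge p_*^2(M_k-m_k)^2/8$, which also holds trivially at a
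pause. Together with \eqref{F1}, this yields
\[
G(1)-H_k\ge0.165(1-M_k)^2+\tfrac18p_*^2(M_k-m_k)^2\ge c\,(1-m_k)^2
\]
with a fixed $c>0$. This contradiction shows that $m<M$. In particular, there
are only finitely many pauses.

\emph{The limit is a single periodic wave.} Translate $v$ so that the minimum
$m_k$ lies at $x=0$. Any sequence of these translates with $k\to\infty$ has a
subsequence converging, with all derivatives on bounded intervals, to a solution
$v_r$. By Lemma~\ref{fall}(b), $v_r$ descends with negative slope from a
nondegenerate maximum $M$, at some $x=-T$, to a nondegenerate minimum $m$ at
$x=0$.

By \eqref{zk}, $v_r'^2$ is the same function of $v_r$ on the two sides of $x=0$.
Thus $v_r$ is even, and its values of $y$ at the maxima $\pm T$ are opposite.
Both values are nonnegative, since these maxima are limits of maxima of $v$.
Both must therefore vanish. By reversibility $v_r$ is also even about $T$, so it
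has period $2T$.

Its state at a maximum is
\[
\left(M,\,0,\,-\sqrt{2(G(M)-H_\infty)},\,0\right),
\]
which does not depend on the subsequence. Hence the states of $v$ at its maxima
converge to this point, and their spacing converges to $2T$. By continuous
dependence, the state of $v$ approaches the orbit of $v_r$. Finally, $y\ge0$ on
the falls of $v_r$, so $v_r'''\ge0$ there, and by symmetry $v_r'v_r'''\le0$
everywhere. As $v_r\ge m>0$, the wavetrain is simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i), $b=0$ and $q\ge2.975L$. From \eqref{par},
\[
P^2\le\frac{1.045^2}{0.45(2.975)L}<1.44,\qquad
\kappa^2\le\frac{0.0045L}{2.975}<\frac1{400},\qquad
0<g\le\frac{0.015L}{2.975}<\frac1{100},
\]
and $4\kappa/P\le0.18L<1$.

In case (ii), let $u_-$ be near $-1/(\epsilon c_3)$ and let $L$ be small. Then
$q/L$ is near $3-c_1/c_3\ne0$. Choose the sign of $L$ so that $q>0$. By the
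intermediate value theorem, we can choose
$u_-=-1/(\epsilon c_3)+O(|L|^{1/2})$ so that $P=1$. Since $\kappa=O(|L|^{1/2})$
and $g=O(|L|)$, all inequalities in \eqref{hyp} hold strictly for small $|L|$.
They then hold for nearby pairs $(u_-,L)$ as well.
\end{proof}

\subsection{Relation to Whitham shocks}

Let $\langle\cdot\rangle$ denote the average over a period of $u_r$. Compress a
TDSW by replacing $\xi$ with $(x-Ut)/\nu$, and let $\nu\to0^+$. Any continuous
function of its state then converges weakly to its value at the equilibrium for
$x<Ut$, and to its periodic average for $x>Ut$. The waves of Theorem~\ref{main}
thus realize a Whitham shock of the form proposed in \cite{bhf}. The resonance
condition $\omega_r=Uk_r$ between the frequency and wavenumber of $u_r$ holds
exactly. So does the mass jump condition, found by averaging \eqref{tw}:
\begin{equation}\label{mass}
U(u_--\bar u_r)=f(u_-)-\langle f(u_r)\rangle
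-\frac\epsilon2(c_2-3c_3)\langle u_r'^2\rangle.
\end{equation}

In \cite{bhf}, the system is closed by the approximate energy jump condition. In
our construction no energy condition is imposed. The wavetrain is selected by
the front itself, and its energy is the limit of the sequence $H_k$ in
\eqref{Hk}.

\subsection{The shallow water coefficients}

\begin{proof}[Proof of Theorem~\ref{none}]
Suppose that such a wave exists. Put $h=\epsilon u_-$,
$w=\epsilon(u_--u_r)\ge0$ and $d=\langle w\rangle$, so that $0<d\le h$. With the
coefficients \eqref{sw}, equation \eqref{mass} becomes
\begin{equation}\label{qd}
\epsilon qd=\left(3-\tfrac32h\right)\langle w^2\rangle
+\tfrac12\langle w^3\rangle-\tfrac78\epsilon\langle w'^2\rangle.
\end{equation}

Parametrize a half period linearly by $\tau\in[0,1]$, starting at the minimum
$w_0\ge0$. Since $w'w'''\le0$, the squared slope is a concave function of $w$,
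and it vanishes at $w_0$. Hence $w'^2/(w-w_0)$ is nonincreasing, and
$\sqrt{w-w_0}$ is concave in $\tau$. It follows that $w/\tau^2$ is
nonincreasing. The function $w-3d\tau^2$ has mean zero, so it is nonnegative up
to some point and nonpositive afterwards. Since $w$ is increasing, convexity
gives, for $j=2,3$,
\[
\int_0^1\left[w^j-(3d\tau^2)^j\right]d\tau
\le j\int_0^1w^{j-1}(w-3d\tau^2)\,d\tau\le0.
\]
Thus $\langle w^2\rangle\le9d^2/5$ and $\langle w^3\rangle\le27d^3/7$. From
\eqref{qd} and $d\le h$,
\begin{equation}\label{qb}
0<\epsilon q\le\tfrac95\left(3-\tfrac32h\right)_+h+\tfrac{27}{14}h^2.
\end{equation}

The eigenvalues of \eqref{tw} at $u_-$ solve
\[
\tfrac{19}{40}\epsilon\lambda^4+\left(1+\tfrac52h\right)\lambda^2+q=0.
\]
As a quadratic in $\lambda^2$, this has discriminant
$(1+2.5h)^2-1.9\epsilon q$. For $h\le2$, \eqref{qb} bounds it below by
$1-5.26h+7.71h^2$, which is positive because $5.26^2<4(7.71)$. For $h>2$ it is
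at least $(6.25-3.67)h^2>0$. Both roots $\lambda^2$ are therefore real and
negative, so all four eigenvalues are purely imaginary. No non-constant solution
can approach such an equilibrium exponentially, which contradicts the definition
of a TDSW.
\end{proof}

In \cite{bhf}, the robustness of classical bores for the coefficients \eqref{sw}
is supported by admissibility conditions on asymptotic edge velocities and by
simulations at $\epsilon=0.15$. Theorem~\ref{none} adds an exact obstruction. If
the mean level ahead is nonnegative, mass balance with a simple wavetrain forces
the front to move too fast to have an exponentially decaying tail. The theorem
does not exclude the unsteady radiating and cross-over regimes.

\section{Conclusions and future directions}

We have proved that the eKdV equation has exact TDSWs throughout the parameter
set \eqref{hyp}, whether or not it conserves energy. Their crests and troughs
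converge monotonically to those of a single periodic wavetrain. The argument
uses neither a Stokes expansion nor a transversality assumption on a nearby
Hamiltonian connection. We have also shown that, for the shallow water
coefficients, no TDSW descends to a simple wavetrain with a nonnegative mean.

Several questions remain. The constants in \eqref{hyp} are not optimal. No TDSW
exists for $P\ge2$, where the eigenvalues at $u_-$ are purely imaginary, but the
range $6/5<P<2$ is not covered. We prescribe $u_-$ and $U$, and do not determine
which means $\bar u_r$ are attained. We have not proved uniqueness, a rate of
convergence to the wavetrain, or stability in time. Finally, the step problem
also contains a modulated wave that joins the resonant wavetrain to the level
far ahead. Matching it to the fronts constructed here would be a natural next
step.

\end{document}
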